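# The location of the supremum of a stationary random field: undecidability, tilings and packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samorodnitsky and Shen described the possible laws of the location of the supremum of a stationary process on an interval by explicit inequalities. We prove that no such description exists for random fields. In every dimension $d\ge2$, it is undecidable whether a given rational step function on the cube is the density of the location of the supremum of a stationary field. On the way we prove that the nearest-neighbour marginal problem on $\mathbb Z^2$ is undecidable. We also answer their two other questions for every convex body $K$. The maximizer of a continuous stationary field can be uniform on $K$ if and only if $K$ tiles space by translations. The optimal universal bound on its density is a packing constant, and at the centre of a ball it is given by the sphere packing density.

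## 1. Introduction

Let $K\subset\mathbb R^d$ be a convex body. Random fields on $\mathbb R^d$ have real-valued upper semicontinuous paths, and the path space carries the $\sigma$-field generated by suprema over compact sets. Call a field *admissible* if its law is translation invariant and its maximum over $K$ is almost surely attained at a single point $\tau$. Let $\mathcal L(K)$ be the set of laws of $\tau$ for admissible fields, and let $\overline{\mathcal L}(K)$ be its weak closure.

### Previous results

For $K=[0,1]$, Samorodnitsky and Shen answered three questions.

1. *Which laws occur?* The law has a density $f$ in $(0,1)$ that obeys total variation constraints such as $\mathrm{TV}(f)\le f(0+)+f(1-)$ [SS1]. For continuous processes whose local maxima have finite intensity, their conditions are necessary and sufficient [SS2]. For a step function these conditions can be checked by inspection.
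2. *When is the law uniform?* In the same class, either the maxima repeat with period 1 and $\tau$ is uniform, or $\tau$ has an atom at an endpoint [SS1].
3. *How large can the density be?* The optimal bound is $\max(1/t,1/(1-t))$ [SS1].

This theory was extended to other random locations and other symmetries of the line [SS3, Sh2, LSS]. Much less is known for $d\ge 2$. Shen's thesis [Sh1] considers fields invariant under isometries. Aurzada and Helmer [AH] recently proved that $\tau$ has a density inside a ball, and their proof gives a bound of order $\operatorname{dist}(t,\partial K)^{-d}$. To my knowledge, none of the three questions had been answered for $d\ge2$.

### Which laws occur

**Theorem 1.** *Let $d\ge2$. There is an algorithm that turns a finite set of Wang tiles into an integer $n$ and a probability density $f$ on $[0,1]^d$ with the following properties. The density depends only on the first two coordinates and takes a rational value in $[\frac12,2]$ on each cell of the $3\times n$ grid. Moreover:*

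* *If the tiles tile the plane, then $f\in\mathcal L([0,1]^d)$, and $f$ is a total variation limit of laws of $\tau$ for admissible $C^\infty$ fields.*
* *If they do not, then $f\notin\overline{\mathcal L}([0,1]^d)$.*

*Hence membership of a rational step density in $\mathcal L([0,1]^d)$ is undecidable. So is membership in its closure, and in the closure of the set of laws arising from smooth fields.*

The reason is a universality theorem. Let $\Sigma$ be a finite set. A *marginal pair* is a pair $\pi=(\pi_1,\pi_2)$ of probability measures on $\Sigma^2$ whose four one-dimensional marginals equal a common $\pi_0$. It is *proper* if $\pi_2$ vanishes on the diagonal. It is *extendible* if some stationary random $\Lambda:\mathbb Z^2\to\Sigma$ has $(\Lambda(0),\Lambda(e_r))\sim\pi_r$ for $r=1,2$.

Put $W=\{-1,0,1\}\times\{0,\dots,n-1\}$. For a probability vector $p$ on $W$, let $f_p$ be the step density on $[0,1]^d$ that gives the masses $p$ to the cells of the $3\times n$ grid.

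**Theorem 2.** *From $\Sigma$ one can compute $n$ and an affine map $\pi\mapsto p=p_\pi$, with rational coefficients, from proper marginal pairs to probability vectors on $W$, such that for every $d\ge2$ the following are equivalent.*

1. *$\pi$ is extendible.*
2. *$p$ is the law of the a.s. unique maximizer in $W$ of a stationary real field on $\mathbb Z^2$.*
3. *$f_p\in\mathcal L([0,1]^d)$.*
4. *$f_p$ is a total variation limit of laws of $\tau$ for admissible $C^\infty$ fields.*
5. *$f_p\in\overline{\mathcal L}([0,1]^d)$.*

**Theorem 3.** *From a finite set of Wang tiles one can compute a proper rational marginal pair that is extendible if and only if the tiles tile the plane.*

Undecidability was known when only the *support* of the marginals is prescribed [Sc, P], and for the dual energy problem [WN]. Goldstein, Kuna, Lebowitz and Speer [GKLS] proved a statement that, in their words, "strongly suggests" undecidability for a given measure. The difficulty is to write down exact frequencies without knowing a tiling. We overcome it with ideas from zero-knowledge proofs [GMW, IKOS].

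### When the law is uniform

**Theorem 4.** *Let $X$ be admissible with continuous paths. Then either*
$$\lim_{\varepsilon\downarrow0}\ \varepsilon^{-1}P\big(\operatorname{dist}(\tau,\partial K)\le\varepsilon\big)=\infty,$$
*or $\tau$ is uniform on $K$ and the sets $\gamma-K$, with $\gamma$ ranging over the global maximizers of $X$, a.s. tile $\mathbb R^d$. A continuous admissible field with uniform $\tau$ exists if and only if $K$ tiles $\mathbb R^d$ by translations.*

Thus $\tau$ can be uniform on a regular hexagon, while on a disc its law is never bounded by a multiple of Lebesgue measure. No assumption on local maxima is needed, even for $d=1$.

### How large the density can be

Let $D$ be a bounded open convex set containing $0$. Call a finite set *$D$-acyclic* if it can be listed as $q_1,\dots,q_m$ with $q_j-q_i\notin D$ whenever $i<j$. Let $N_D(R)$ be the largest size of such a set in $[0,R]^d$, and put
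$$\alpha(D)=\lim_{R\to\infty}R^{-d}N_D(R),\qquad b_K(t)=\alpha(\operatorname{int}K-t)\quad(t\in\operatorname{int}K).$$

**Theorem 5.** *The function $b_K$ is continuous. For every admissible field, $\tau$ has a density $f$ in $\operatorname{int}K$, and $f\le b_K$ a.e. For every $t$ and every $b<b_K(t)$, some admissible $C^\infty$ field has $f>b$ a.e. near $t$. Moreover:*

* *For $K=[0,1]^d$, $b_K(t)=\prod_i\max(1/t_i,1/(1-t_i))$.*
* *If $K$ is symmetric about $t$, then $b_K(t)=2^d\Delta(K)/|K|$, where $\Delta(K)$ is the maximal density of a packing by translates of $K$.*

So finding the optimal bound at the centre of a ball is exactly the sphere packing problem. For the unit ball the bound is $16$ in dimension 8 by [V], and $2^{24}$ in dimension 24 by [CKMRV].

**Scope.** Theorem 1 concerns cubes and says nothing about the Gaussian subclass. The exact realizations in it are discontinuous, as Theorem 4 forces them to be. For continuous fields it is a statement about limits of laws.

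## 2. Lattice and continuum

**Lemma 6.** *Let $\Phi\subset\mathbb R^d$ be a random set with positive marks $H(q)$, jointly stationary. Suppose that its points are at least $r>0$ apart and that it meets $K$ a.s. For each $\varepsilon<r/2$ there is an admissible $C^\infty$ field with the following property. If $q\in\Phi\cap K$ and $H(q)\ge H(q')+\varepsilon$ for all other $q'\in\Phi$ within distance $\varepsilon$ of $K$, then $\tau=q$.*

*Proof.* Let $\theta(t)=\exp(-|t|^2/(1-|t|^2))$ for $|t|<1$, and $\theta(t)=0$ otherwise. With independent uniform $U_q\in(0,1)$, set
$$X(t)=\sum_{q\in\Phi}(H(q)+\varepsilon U_q)\,\theta((t-q)/\varepsilon).$$
The bumps have disjoint supports. A bump that is positive somewhere on $K$ has a unique maximizer in $K$, namely the point nearest to its centre. Because of the $U_q$, the resulting maxima are a.s. distinct. The last assertion is clear. ∎

In Theorem 2 we may rescale the cube to
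$$K=[-\tfrac32,\tfrac32]\times[-\tfrac12,n-\tfrac12]\times[0,1]^{d-2}.$$
It is the union, over $z\in W$, of the cells $I_z=(z+[-\frac12,\frac12]^2)\times[0,1]^{d-2}$.

**Proof that (2) implies (3) and (4).** Let $Y$ be the lattice field, and let $U$ be independent and uniform in $I_0$. Give the point $(z,z')+U$ the mark $e^{Y(z)}$, for $z\in\mathbb Z^2$ and $z'\in\mathbb Z^{d-2}$. The field that equals the marks at these points and vanishes elsewhere is admissible, and its maximizer has density $f_p$. Now apply Lemma 6 to the same marked set. With probability tending to 1 as $\varepsilon\to0$, the smooth field has the same maximizer. ∎

Clearly each of (3) and (4) implies (5).

**Lemma 7.** *If $f_p\in\overline{\mathcal L}(K)$, there is a stationary random total order on $\mathbb Z^2$ whose largest element in $W$ has law $p$.*

*Proof.* Given an admissible $X$, order the sites $z$ by $\max_{I_z}X$, breaking ties lexicographically. This order is stationary. The probability that $z$ is largest in $W$ lies between $P(\tau\in\operatorname{int}I_z)$ and $P(\tau\in I_z)$. If the laws of $\tau$ converge weakly to $f_p$, both bounds tend to $p(z)$. The space of total orders is compact, so we may take a subsequential weak limit of the random orders. ∎

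It remains to define $p_\pi$, to show that (1) implies (2), and to recover an extension of $\pi$ from the order in Lemma 7.

## 3. The law $p_\pi$ and its realization

Let $\Sigma=\{1,\dots,s\}$ and set
$$\varphi(\lambda)=5^\lambda,\qquad\psi(\lambda)=5^{s+\lambda},\qquad Q=10\cdot5^{2s},\qquad n=12Q.$$
Define five integer random variables, of which only the individual laws matter:
$$\begin{aligned}
&\xi=\varphi(\lambda)-\psi(\lambda), &&\lambda\sim\pi_0,\\
&\zeta=\psi(\mu)-\varphi(\lambda), &&(\lambda,\mu)\sim\pi_1,\\
&\eta=\psi(\mu)-\varphi(\lambda),\quad \delta=\psi(\mu)-\psi(\lambda),\quad \beta=\varphi(\mu)-\varphi(\lambda), &&(\lambda,\mu)\sim\pi_2.
\end{aligned}$$
Each is less than $Q/10$ in absolute value, and $E\delta=E\beta=E\xi+E\eta=0$. Consider the following ten intervals.

**Table 1.**

| | $c=-1$ | $c=0$ | $c=1$ |
|---|---|---|---|
| S | $[0,n)$ | $[0,n)$ | $[0,n)$ |
| A | $[7Q-\xi,\ n)$ | $[0,n)$ | $[0,\ 4Q+\zeta)$ |
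| B | $[4Q,\ 5Q+\eta)$ | $[4Q,\ 10Q+\delta)$ | $[8Q+\zeta,\ 10Q+\delta)$ |
| F | none | $[Q-\beta,\ 7Q)$ | none |

Define
$$p(c,t)=\frac1{72Q}\sum_{[a,b)\text{ in column }c}\big(P(a\le t)-P(b\le t)\big).$$
This is affine in $\pi$. The expected lengths in the three columns add up to $18Q$, $36Q$ and $18Q$. So $p$ is a probability vector, and
$$\sum_tp(0,t)=\tfrac12. \tag{3.1}$$
Also $1\le72Q\,p\le4$, so $f_p=36Q\,p$ takes values in $[\frac12,2]$.

We call the second coordinate of a site its *height*, and a translate of $W$ a *window*.

**Proof that (1) implies (2).** Let $\Lambda$ extend $\pi$. For $v=(i,j)$ put $h=(9i+18j)Q$ and $\lambda=\Lambda(v)$, and place four points as follows.

| point | column | height | value |
|---|---|---|---|
| $B(v)$ | $4i$ | $h+\psi(\lambda)$ | 2 |
| $A(v)$ | $4i$ | $h+8Q+\psi(\lambda)$ | 3 |
| $S(v)$ | $4i+2$ | $h+13Q+\varphi(\lambda)$ | 4 |
| $F(v)$ | $4i+2$ | $h+20Q+\varphi(\lambda)$ | 1 |

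All other sites get the value 0. The law of this field is invariant under the lattice generated by $(4,9Q)$ and $(0,18Q)$, which has index $72Q$. Shifting by a uniform coset representative makes it stationary.

A window meets one occupied column or two consecutive ones. The points in these columns follow each other cyclically, with the following height differences:
$$\begin{array}{ll}
\text{column }4i: & B\xrightarrow{8Q}A\xrightarrow{10Q+\delta}B,\\
\text{column }4i+2: & S\xrightarrow{7Q}F\xrightarrow{11Q+\beta}S,\\
\text{columns }4i,\ 4i+2: & B\xrightarrow{8Q}A\xrightarrow{5Q+\xi}S\xrightarrow{5Q+\eta}B,\\
\text{columns }4i+2,\ 4i+4: & B\xrightarrow{4Q-\zeta}S\xrightarrow{4Q+\zeta}A\xrightarrow{10Q+\delta}B.
\end{array}$$
Each Greek letter has the law defined above. All these differences are less than $n$. In the last two lines we have omitted $F$, which is therefore never maximal there. Points of equal positive value in these columns are more than $n$ apart, so every window has a unique maximum.

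A point at relative height $t\in[0,n)$ is maximal in its window exactly when $n-d_+\le t<d_-$. Here $d_+$ and $d_-$ are the vertical distances to the nearest larger values above and below it in the columns of the window. This gives precisely the intervals of Table 1. Each of the four kinds of point has intensity $1/(72Q)$, so the maximizer has law $p$. ∎

## 4. Rigidity: (5) implies (1)

By Lemma 7, let $\prec$ be a stationary random total order whose largest element in $W$ has law $p$. Let $w(x,y)$ be the *winner* of window $(x,y)$, that is, the largest element of $(x,y)+W$.

The law $p$ makes two one-dimensional inequalities tight, one vertical and one horizontal. We show that this forces enough of the structure of Section 3 to read off $\Lambda$.

We use a standard consequence of the ergodic theorem. A stationary random subset of $\mathbb Z$ has an asymptotic *frequency*, whose mean is its *intensity*. Almost surely it is either empty, or has positive frequency and is unbounded in both directions.

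### Step 1. Vertical switches

There is a *switch* at $(x,y)$ if $a=w(x,y)$ differs from $b=w(x,y+1)$. These two sites cannot both lie in both windows. So $a$ has height $y$ or $b$ has height $y+n$. The *length* of the switch is the height of $b$ minus the height of $a$, and it lies in $\{1,\dots,n\}$. A switch of length less than $n$ is of exactly one of two kinds.

* A *descent*: $a$ has height $y$, the site $b$ lies in both windows, and $a\succ b$.
* An *ascent*: $b$ has height $y+n$, the site $a$ lies in both windows, and $a\prec b$.

Its *column* $c\in\{-1,0,1\}$ is the column, relative to $x$, of the $\prec$-smaller of $a$ and $b$.

Let $D_c(g)$ and $U_c(g)$ be the probabilities of a descent and of an ascent at $(0,0)$ with column $c$ and length $g$. Let $Z$ be the probability of a switch of length $n$. Comparing the events $w(0,1)=(c,t)$ and $w(0,0)=(c,t)$ gives
$$p(c,t-1)-p(c,t)=D_c(t)-U_c(n-t)\qquad(1\le t<n). \tag{4.1}$$
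This is a discrete form of the conservation law in [LSS]. Also
$$\sum_cp(c,0)=Z+\sum_{c,g}D_c(g),\qquad\sum_cp(c,n-1)=Z+\sum_{c,g}U_c(g). \tag{4.2}$$

In each column of Table 1, no possible left endpoint equals a possible right endpoint. So (4.1) gives, for $1\le t<n$,
$$72Q\,D_c(t)\ge\sum_{[a,b)}P(b=t),\qquad 72Q\,U_c(n-t)\ge\sum_{[a,b)}P(a=t),$$
with sums over column $c$. The table has five right endpoints other than $n$ and five left endpoints other than $0$. Both left sides in (4.2) equal $5/(72Q)$. Hence $Z=0$ and all these inequalities are equalities.

So there are exactly ten kinds of switch. Each has probability $1/(72Q)$, and its length has the law shown.

**Table 2.**

| column | ascents | descents |
|---|---|---|
| $-1$ | $5Q+\xi$ and $8Q$ | $5Q+\eta$ |
| $0$ | $8Q$ and $11Q+\beta$ | $7Q$ and $10Q+\delta$ |
| $1$ | $4Q-\zeta$ | $4Q+\zeta$ and $10Q+\delta$ |

### Step 2. Columns

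Call a window *central* if its winner is in its middle column. Horizontally adjacent windows contain each other's middle columns, so they cannot both be central. By (3.1), a.s. exactly one of them is. Thus for each $y$ there is $o(y)\in\{0,1\}$ such that window $(x,y)$ is central exactly when $x\equiv o(y)\pmod 2$. A noncentral window is covered by its two horizontal neighbours and contains their winners. So its winner is the larger of those two.

Call $y$ a *fault* if $o(y)\ne o(y+1)$. At a fault there is a switch at every $(x,y)$. We claim that these switches are all descents or all ascents.

Take $|x-x'|=1$ with $(x,y)$ and $(x',y+1)$ central. Put $a=w(x,y)$ and $b=w(x',y+1)$. Then $w(x',y)\succeq a$ and $w(x,y+1)\succeq b$. A descent at $x$ and an ascent at $x'$ would give
$$a\succ w(x,y+1)\succeq b\succ w(x',y)\succeq a.$$
An ascent at $x$ and a descent at $x'$ would put each of the distinct sites $a,b$ in the window won by the other. Both cases are impossible, which proves the claim.

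Define *track* $r$ to be the sequence of windows $(r+o(y),y)$, $y\in\mathbb Z$, and follow the height of the winner along it.

* Away from faults, the jumps of this height are the switches.
* At a descending fault, all old winners have height $y$. The jump has the same length and the same new winner as the descent at $(r+o(y+1),y)$.
* At an ascending fault, all new winners have height $y+n$. The jump has the same length and the same old winner as the ascent at $(r+o(y),y)$.

This identifies jumps with switches bijectively.

Let $C_k\subset\mathbb Z$ be the set of heights of winners on track $2k$. Let $M_k$ be the corresponding set for track $2k+1$. Mark each point of $M_k$ with L or R, according as the winner is in the left or the right column of its window. Then

> the L-points of $M_k$ lie in $C_k$, and the R-points of $M_k$ lie in $C_{k+1}$.

The law of the whole family is invariant under vertical shifts and under $k\mapsto k+1$.

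A *gap* is the interval between consecutive points of one of these sets. The gaps of $C_k$ are of the four kinds with column $0$ in Table 2, and the gaps of $M_k$ are of the other six kinds. At each step, tracks $2k$ and $2k+1$ together use one switch at an even $x$ and one at an odd $x$. Since $o$ is unchanged by the shift $(2,0)$, each of the ten kinds of gap has intensity
$$\rho=2/(72Q)=1/(36Q),$$
with the length law of Table 2. A gap whose length is within $Q/10$ of $jQ$ is called a *$j$-gap*.

### Step 3. The marks

For a gap of $M_k$, Table 2 gives the mark of the starting point of an ascent and of the end point of a descent.

The 4-gaps and 5-gaps are shorter than every gap of $C_k$ or $C_{k+1}$, so their two marks differ. Hence the kinds $5Q+\xi$ and $4Q+\zeta$ are marked LR, and the kinds $5Q+\eta$ and $4Q-\zeta$ are marked RL.

An 8-gap is LL or LR, and a 10-gap is RR or LR. But LR gaps and RL gaps alternate, so they have equal intensity. The 4-gaps and 5-gaps already contribute $2\rho$ to each. Therefore a.s. all 8-gaps of $M_k$ are LL and all its 10-gaps are RR.

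### Step 4. The pattern is forced

An *R-face* of $M_k$ is the interval between consecutive R-points. It is a union of gaps of $C_{k+1}$. In $M_k$ it consists either of one 10-gap, or of $m\ge0$ 8-gaps between two short gaps (4-gaps or 5-gaps). In the first case put $m=0$.

Similarly, an *L-face* is a union of gaps of $C_k$. In $M_k$ it consists either of one 8-gap ($m=0$), or of $m\ge0$ 10-gaps between two short gaps.

Every face has length at most $(10.2+10.1m)Q$. An 11-gap is longer than $10.9Q$. So a face contains at most $m$ 11-gaps.

It follows that the frequency of 11-gaps in $C_{k+1}$ is at most the frequency of 8-gaps in $M_k$. If $M_k$ has no R-points, it consists entirely of 8-gaps, and this inequality is strict. But both intensities equal $\rho$. Hence a.s. $M_k$ has R-points, and every R-face contains exactly $m$ 11-gaps. The same argument, with $C_k$ and the 10-gaps of $M_k$, applies to L-faces.

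What remains of a face after removing its 11-gaps has length at most $10.2Q$. It therefore consists of at most one gap of the relevant set $C$. A face with $m=0$ is thus a single gap of $C$, and it is not a 7-gap, since it is longer than $7.8Q$. So a face contains at most $\min(m,1)$ 7-gaps.

Now 7-gaps and 11-gaps have equal intensity. Hence every face with $m\ge1$ has $m=1$ and consists of one 7-gap and one 11-gap. Its length is within $Q/10$ of $18Q$. This leaves only the following two forms for it in $M_k$:
$$\text{(I)}\quad \mathrm R\xrightarrow{5}\mathrm L\xrightarrow{8}\mathrm L\xrightarrow{5}\mathrm R,\qquad\qquad\text{(II)}\quad \mathrm L\xrightarrow{4}\mathrm R\xrightarrow{10}\mathrm R\xrightarrow{4}\mathrm L.$$

Every 8-gap of $M_k$ lies in a block (I), and every 10-gap in a block (II). Each kind of block therefore has intensity $\rho$, so the blocks also use up all the 5-gaps and 4-gaps. Consecutive blocks share an endpoint, so they are of the same kind. Thus each $M_k$ has one of two types.

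* **Type I.** All blocks are (I). The set $C_k$ equals the set of L-points, and its gaps are alternately 8-gaps and 10-gaps. The set $C_{k+1}$ has only 7-gaps and 11-gaps.
* **Type II.** All blocks are (II). The set $C_k$ has only 7-gaps and 11-gaps. The set $C_{k+1}$ equals the set of R-points, and its gaps are alternately 8-gaps and 10-gaps.

In particular the types alternate in $k$. Let $k_0\in\{0,1\}$ be such that $M_{k_0}$ has type I.

### Step 5. Decoding

For $k=k_0+2i$ we have increasing bijections
$$\text{10-gaps of }C_k\to\text{R-faces of }M_k\to\text{11-gaps of }C_{k+1}\to\text{L-faces of }M_{k+1}\to\text{10-gaps of }C_{k+2}.$$
The first sends a 10-gap to the R-face that starts inside it. The others are given by containment.

Index the 10-gaps of $C_{k_0+2i}$ consecutively by $v=(i,j)$, $j\in\mathbb Z$, so that the composite bijection is $v\mapsto v+e_1$. Give the index $(0,0)$ to the first 10-gap of $C_{k_0}$ that starts at a nonnegative height. Define five numbers for each $v$:

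* The 10-gap $v$ has length $10Q+\delta(v)$.
* $M_k$ splits it into lengths $5Q+\xi(v)$ and $5Q+\eta(v)$, in this order.
* The corresponding 11-gap has length $11Q+\beta(v)$.
* The corresponding L-face begins with a gap of length $4Q+\zeta(v)$.

Each of these numbers is a possible value of the random variable of the same name. The 7-gaps and 8-gaps have lengths exactly $7Q$ and $8Q$. In particular, the last gap of the L-face $v$ has length $4Q-\zeta(v+e_2)$, because together with the next gap it forms an 8-gap of $C_{k+2}$.

Measuring the 10-gap, the R-face and the L-face in two ways gives
$$\xi(v)+\eta(v)=\delta(v), \tag{4.3}$$
$$\eta(v)+\xi(v+e_2)=\beta(v), \tag{4.4}$$
$$\zeta(v)+\delta(v+e_1)-\zeta(v+e_2)=\beta(v). \tag{4.5}$$

A vanishing integer combination of distinct powers of 5, with coefficients at most 4 in absolute value, is trivial. Each equation has at most four $\varphi$-terms and four $\psi$-terms. So the equations hold with the $\varphi(\lambda)$ and $\psi(\lambda)$ treated as independent symbols.

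Define $\Lambda(v)$ by $\xi(v)=\varphi(\Lambda(v))-\psi(\Lambda(v))$. The $\varphi$-terms of (4.3) and the $\psi$-terms of (4.4) give
$$\eta(v)=\psi(\Lambda(v+e_2))-\varphi(\Lambda(v)). \tag{4.6}$$
Since $\pi$ is proper, this implies $\Lambda(v+e_2)\ne\Lambda(v)$. Equations (4.3) and (4.4) now give
$$\delta(v)=\psi(\Lambda(v+e_2))-\psi(\Lambda(v)),\qquad\beta(v)=\varphi(\Lambda(v+e_2))-\varphi(\Lambda(v)).$$
Write $\zeta(v)=\psi(b_v)-\varphi(a_v)$. Then (4.5) splits into
$$\varphi(a_{v+e_2})-\varphi(a_v)=\beta(v),\qquad\psi(b_{v+e_2})-\psi(b_v)=\delta(v+e_1).$$
Both right sides are nonzero, so $a_v=\Lambda(v)$ and $b_v=\Lambda(v+e_1)$. That is,
$$\zeta(v)=\psi(\Lambda(v+e_1))-\varphi(\Lambda(v)). \tag{4.7}$$

Fix $i$. The numbers $\delta(i,j)$ telescope, so the 10-gap $(i,j)$ is at height $18Qj+O(1)$. By (4.6), the limiting proportion of $j\ge0$ with $(\Lambda(i,j),\Lambda(i,j+1))=(a,b)$ is $18Q$ times the frequency of RL gaps of length $5Q+\psi(b)-\varphi(a)$ in $M_{k_0+2i}$.

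This set is one of $M_{2i}$ and $M_{2i+1}$, and the other has no such gaps. So the proportion has mean
$$18Q\cdot2\rho\cdot\pi_2(a,b)=\pi_2(a,b).$$
In the same way, (4.7) and the sets $M_{2i+1},M_{2i+2}$ show that the proportion of $j$ with $(\Lambda(i,j),\Lambda(i+1,j))=(a,b)$ has mean $\pi_1(a,b)$.

Take a weak limit point of Cesàro averages of the law of $\Lambda$, first over vertical shifts and then over horizontal shifts. The result is stationary and has marginals $\pi_1,\pi_2$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

**Linear conditions.** Number the tiles $1,\dots,k$. Consider an unknown $g=(u,x_1,\dots,x_k):\mathbb Z^2\to\mathbb F_3^{k+1}$. For all $z$, all tiles $a$ and $r=1,2$, require
$$u(z)\ne0,\qquad u(z)+u(z+e_r)\ne0,\qquad x_a(z)+u(z)\ne0,\qquad\sum_ax_a(z)\ne0.$$
Whenever tile $b$ may not follow tile $a$ in direction $e_r$, require also
$$x_a(z)+x_b(z+e_r)+u(z)\ne0.$$

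A tiling gives a solution, with $u=1$ and $x_a$ the indicator of tile $a$. Conversely, in a solution $u$ is a nonzero constant, each $x_a(z)$ is $0$ or $u$, and at each $z$ some $x_a(z)$ equals $u$. Choosing such an $a$ at every $z$ gives a tiling, because a forbidden pair would give $3u=0$.

Write the conditions as $\ell_j(g)(z)\ne0$ for $j=1,\dots,J$. Each $\ell_j$ is a nonzero linear form in $(g(z),g(z+e_1),g(z+e_2))$. The set of solutions is compact and invariant under shifts and negation. If it is nonempty, it carries a probability measure invariant under both.

**Hiding the solution.** Given a random $g$, take fields $g_1,g_2$ with i.i.d. uniform values, and put $g_3=g-g_1-g_2$. Take also i.i.d. uniform masks $r_{j,i}(z)\in\mathbb F_3$, for $j\le J$ and $i=1,2,3$. All these choices are independent of each other and of $g$. Any two of $g_1,g_2,g_3$ are then independent uniform fields, independent of $g$. Define $3+2J$ *records*:
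$$\begin{aligned}
P_i(z)&=\big(g_i(z),\,g_i(z+e_1),\,g_i(z+e_2),\,(r_{j,i}(z))_{j\le J}\big),\\
V_j(z)&=(r_{j,i}(z))_{i\le3},\\
V_j'(z)&=\big(r_{j,i}(z)+\ell_j(g_i)(z)\big)_{i\le3}.
\end{aligned}$$

They have two properties.

(a) *For any two records other than a pair $V_j,V_j'$, their joint law as fields on $\mathbb Z^2$ does not depend on $g$.* If neither is primed, they involve only masks and at most two of the $g_i$. In a pair $P_i,V_j'$, the coordinates of $V_j'$ other than the $i$th are hidden by masks that appear nowhere else in the pair. The remaining pairs are independent and uniform.

(b) *If $g$ is a random solution whose law is invariant under negation, then $(V_j(z),V_j'(z))$ is uniform on the pairs of vectors with different coordinate sums.* Indeed, $V_j(z)$ is uniform and independent of $V'_j(z)-V_j(z)$. The first two coordinates of this difference are jointly uniform and independent of its sum $\ell_j(g)(z)$. That sum is uniform on $\{\pm1\}$.

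**The layout.** Put $N=2(3+2J)+1$. List the records as $T_1,T_3,\dots,T_{N-2}$, and let $T_0,T_2,\dots,T_{N-1}$ be blank. For $0\le a,b<N$, give the site $Nz+(a,b)$ the label
$$\big(a,\ b,\ T_a(z),\ T_b(z)\big).$$
Call the sites with a given $z$ a *block*. Two neighbours in the same block involve at most two records. Two neighbours in different blocks involve at most one record, evaluated at two adjacent values of $z$.

For each $(a,b)$ and each direction $e_r$, define a law for the pair of labels at $(a,b)$ and $(a,b)+e_r$. If the pair involves both $V_j$ and $V_j'$ for some $j$, use the law in (b). Otherwise use the law obtained with $g=0$. Let $\pi_r$ be the average of these laws over $(a,b)$.

The measures $\pi_r$ are rational and computable from the tiles. Their one-site marginals agree, because each of $V_j,V_j'$ alone is uniform under either rule. Neighbouring labels have different first two entries, so $\pi$ is proper.

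Suppose the tiles tile the plane. Take a stationary random solution whose law is invariant under negation, and shift the labelling by a uniform element of $\{0,\dots,N-1\}^2$. By (a) and (b), the result extends $\pi$.

Conversely, suppose $\pi$ is extendible. Then some labelling has all its neighbouring pairs in the supports of $\pi_1$ and $\pi_2$. After a shift, the first two entries of each label are the coordinates of its site modulo $N$. Within a block, the third entry is constant along columns and the fourth is constant along rows. The two agree on the diagonal. So each record has a well-defined value in each block $z$.

Let $g_i(z)$ be the first entry of $P_i(z)$. Neighbours across block boundaries force its second and third entries to be $g_i(z+e_1)$ and $g_i(z+e_2)$.

Any two records appear together at some site of each block. The sites carrying $P_i,V_j$ and $P_i,V_j'$ force the $i$th coordinate of $V_j'(z)-V_j(z)$ to be $\ell_j(g_i)(z)$. The site carrying $V_j,V_j'$ forces these three coordinates to have a nonzero sum. Hence $g_1+g_2+g_3$ is a solution, and the tiles tile the plane. ∎

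## 6. Proof of Theorem 1, and two consequences

Compose the algorithms of Theorems 3 and 2. The bounds on $f$ were checked in Section 3. Whether a set of Wang tiles tiles the plane is undecidable, by Berger's theorem [B]. This proves Theorem 1. By item (2) of Theorem 2, the corresponding problem for stationary fields on $\mathbb Z^2$ and $3\times n$ windows is undecidable too. ∎

**Corollary 8.** *For some fixed $n$, the set of $p$ with $f_p\in\mathcal L([0,1]^2)$ is not semialgebraic. The same holds for $\overline{\mathcal L}$.*

*Proof.* Wang and Navascués [WN] proved that the extendible pairs on an alphabet of size 2947 do not form a semialgebraic set. Append to each label an independent row parity, constant horizontally and alternating vertically. This is an affine operation on pairs. It makes them proper and does not affect extendibility. By Theorem 2, their set is the intersection of a polytope with an affine preimage of ours. ∎

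**Corollary 9.** *We have $f_p\in\overline{\mathcal L}([0,1]^2)$ if and only if, for every $m$, there is a random ordering of $\{1,\dots,m\}^2$ in which the winner of every window inside this square has relative position with law $p$. For rational $p$, the membership problem is therefore $\Pi^0_1$-complete.*

*Proof.* Necessity is Lemma 7. For sufficiency, tile $\mathbb Z^2$ with independent copies of the array of ranks. Add independent uniform variables in $(0,1)$, and shift uniformly. This stationary field has a unique maximizer in $W$, whose law tends to $p$ as $m\to\infty$. Pass to $\mathbb R^2$ as in Section 2.

For each $m$ the condition is a finite linear program, so nonmembership is recursively enumerable. Hardness follows from Theorem 1, since the tiling problem is $\Pi^0_1$-complete [B]. ∎

## 7. Proof of Theorem 4

Suppose the first alternative fails. Then there are $C<\infty$ and $\varepsilon_j\to0$ with $P(\operatorname{dist}(\tau,\partial K)\le\varepsilon_j)\le C\varepsilon_j$.

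The sliding maximum $M(s)=\max_{K+s}X$ is continuous and stationary. Let $|h|=\varepsilon_j$. If the maximizers in $K$ and in $K+h$ are both farther than $\varepsilon_j$ from the respective boundaries, then each lies in both sets. Therefore
$$P(M(0)\ne M(h))\le2C\varepsilon_j.$$

Fix $s$, and walk from $0$ towards $s$ in $\lfloor|s|/\varepsilon_j\rfloor$ steps of length $\varepsilon_j$. Let $N_j$ be the number of steps whose endpoints have different values of $M$. Then $EN_j\le2C|s|$, so $\liminf N_j<\infty$ a.s. by Fatou's lemma. If $\omega$ is the modulus of continuity of $M$ on the segment $[0,s]$, then
$$|M(s)-M(0)|\le(N_j+1)\,\omega(\varepsilon_j).$$
Thus $M(s)=M(0)$ a.s. By continuity, $M$ is a.s. constant and equal to $\sup_{\mathbb R^d}X$.

Let $\Gamma$ be the set of global maximizers. For each $s$, the set $\Gamma\cap(K+s)$ is a.s. a single point. By Fubini's theorem, a.s. almost every $s$ lies in exactly one of the sets $\gamma-K$. So these sets tile $\mathbb R^d$, and by reflection $K$ tiles too.

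The measure $A\mapsto E\,\#(\Gamma\cap A)$ is translation invariant and gives mass 1 to $K$. It is therefore Lebesgue measure divided by $|K|$. Its restriction to $K$ is the law of $\tau$, so $\tau$ is uniform.

A uniform $\tau$ violates the first alternative, so it can occur only if $K$ tiles. Conversely, a convex body that tiles by translations also tiles by a lattice, by the Venkov–McMullen theorem [M]. Let $\theta_1,\dots,\theta_d$ be a basis of the dual lattice, and let $U_1,\dots,U_d$ be independent and uniform on $[0,1]$. Put
$$X(t)=\sum_k\cos2\pi(\langle\theta_k,t\rangle+U_k).$$
The global maximizers of $X$ form a uniformly shifted copy of the lattice. This meets $K$ a.s. in a single, uniformly distributed point. ∎

## 8. Proof of Theorem 5

The points of a $D$-acyclic set are uniformly separated, and its subsets are $D$-acyclic. So $N_D$ is finite and $N_D(R')\le\lceil R'/R\rceil^dN_D(R)$. Hence $\alpha(D)$ exists and equals $\inf_RR^{-d}N_D(R)$.

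The constant $\alpha(D)$ decreases as $D$ grows, and $\alpha(\lambda D)=\lambda^{-d}\alpha(D)$. These two facts give the continuity of $b_K$. Now fix $t$ and put $D=\operatorname{int}K-t$.

**Upper bound.** Given $\lambda<1$, choose $\varepsilon>0$ so that $t'+\lambda D\subset K$ whenever $|t'-t|<\varepsilon$. Let $A$ be a Borel subset of the ball of radius $\varepsilon$ about $t$. Let $G$ be the set of $s\in[0,R]^d$ for which $X$ has a unique maximizer $\tau(s)$ in $K+s$ and $\tau(s)-s\in A$.

For $s\in G$, the point $q=\tau(s)$ is the strict maximizer of $X$ on $q+\lambda D$. Listing points by increasing value of $X$ shows that every finite subset of $\tau(G)$ is $\lambda D$-acyclic. So $\tau(G)$ has at most $N_{\lambda D}(R+2\varepsilon)$ points. Since $G\subset\tau(G)-A$,
$$R^d\,P(\tau\in A)=E|G|\le N_{\lambda D}(R+2\varepsilon)\,|A|.$$
Letting $R\to\infty$ gives $P(\tau\in A)\le\lambda^{-d}b_K(t)|A|$. This proves absolute continuity. Since $b_K$ is continuous and $\lambda<1$ is arbitrary, $f\le b_K$ a.e.

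**Optimality.** Take $\lambda>1$ and $L>\operatorname{diam}(\lambda D)$. Choose a largest $\lambda D$-acyclic set $q_1,\dots,q_m$ in $[0,R]^d$, and give $q_i$ the mark $i+1$. Repeat this set with period $R+L$ in each coordinate. Add a fine grid of points of mark 1, with the same periods, so that every translate of $K$ contains a point. Shift uniformly and apply Lemma 6 with a small $\varepsilon$.

Let $q$ be a point of mark greater than 1 that is close enough to $t$. Then the $\varepsilon$-neighbourhood of $K$ lies in $q+\lambda D$, where all other points have smaller marks. So $\tau=q$. Hence, a.e. near $t$,
$$f\ge\frac m{(R+L)^d}\ge\lambda^{-d}\,b_K(t)\Big(\frac R{R+L}\Big)^d.$$
This exceeds $b$ when $\lambda$ is close to 1 and $R$ is large.

**The two formulas.** If $D=-D$, a set is $D$-acyclic exactly when the translates of $D/2$ centred at its points are disjoint. So $\alpha(D)=2^d\Delta(\overline D)/|D|$.

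For the cube, put $m_i=\min(t_i,1-t_i)$. The symmetric case gives $\alpha(D)\le\alpha(D\cap-D)=\prod_im_i^{-1}$. The points of the lattice $\prod_im_i\mathbb Z$ that lie in $D$ all belong to one closed orthant. So some linear functional is positive on the nonzero ones. Listing any finite subset of the lattice by nonincreasing value of this functional shows that it is $D$-acyclic. Hence $\alpha(D)\ge\prod_im_i^{-1}$. ∎
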